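# The sharp time scale for recovering Riemannian distance from the expected signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng, Ni and Wang recover the distance between nearby points of a compact Riemannian manifold from level $n$ of the expected signature of a Brownian bridge of lifetime $t_n=o(n^{-6})$. We prove their formula for all pairs of points, including the cut locus, whenever $t_n=o(1/n)$. In dimension at least two, this condition on $t_n\to0$ is also necessary, on every manifold and for every pair of distinct points. For the injective tensor norm we compute the limit exactly when $nt_n\to c$, and find a phase transition. We also show that level five of the expected signature of a Brownian loop determines the second fundamental form.

## 1. Results

Let $M$ be a closed connected Riemannian manifold of dimension $d$, smoothly and isometrically embedded in $E=\mathbb R^N$. Write $\rho$ for its distance and $L=\rho(x,y)$. Let $X$ be the Brownian bridge on $M$ from $x$ to $y$ with lifetime $t\le1$. Put
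$$S_n(X)=\int_{0<s_1<\dots<s_n<t}\circ dX_{s_1}\otimes\dots\otimes\circ dX_{s_n},\qquad \psi_n(t,x,y)=\mathbb E\,S_n(X).$$
On $E^{\otimes n}$, let $|\cdot|$ be the Hilbert–Schmidt norm. The injective norm is $|T|_\vee=\sup\langle T,v_1\otimes\dots\otimes v_n\rangle$, taken over unit vectors $v_i$. Define
$$D_n(t)=\big(n!\,|\psi_n(t,x,y)|\big)^{1/n},\qquad D_n^\vee(t)=\big(n!\,|\psi_n(t,x,y)|_\vee\big)^{1/n}\le D_n(t).$$

### Previous results

Geng, Ni and Wang [GNW, Theorem 4.1] proved the following. If $L$ is less than half the injectivity radius, then $|D_n(\kappa n^{-6})-L|\le C/n$ for suitable $\kappa$ and $C$, and $D_n(t_n)\to L$ when $t_n=o(n^{-6})$. They expected an extension to the cut locus [GNW, Remark 4.3].

They also recovered $T_xM$, the Ricci tensor and contractions of the second fundamental form from $\psi_4(t,x,x)$. At the end of their Section 5 they asked whether the expected signature encodes the whole second fundamental form and the whole curvature tensor.

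To my knowledge these are the best results so far. The deterministic length formula is due to Hambly and Lyons [HL] for regular paths, and Medwed [Me] has recently extended it to all tree-reduced paths of bounded variation. Those results give no estimates for expected signatures of bridges.

### New results

In Theorems 1 and 3, $n$ may tend to infinity along a subsequence.

**Theorem 1 (sharp time scale).**

(a) If $nt_n\to0$, then $D_n(t_n)\to\rho(x,y)$ uniformly on $M\times M$.

(b) Let $d\ge2$, $x\ne y$, $t_n\to0$ and $nt_n\to c\in(0,\infty]$. There is $a>0$, depending only on $M\subset E$, such that
$$\liminf D_n(t_n)\ge L\exp\big(a\min(c^2/L^4,1)\big).$$
If $c<L^2/2$, then also $\limsup D_n(t_n)\le L\exp\big(d\,c^2/(2L^4)\big)$.

Consequently, for $d\geq 2$, $x\neq y$ and $t_n\to0$,
$$D_n(t_n)\to\rho(x,y)\quad\Longleftrightarrow\quad nt_n\to0 .$$

**Theorem 2 (rates).** For each $L_0>0$ there is $C$ such that, whenever $L\ge L_0$ and $nt\le L^2/2$,
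$$-C\Big(\sqrt t+\frac{\log 2n}{n}\Big)\le D_n^\vee(t)-L\le D_n(t)-L\le C\big(\sqrt t+(nt)^2\big).$$
On compact sets of pairs outside the cut locus, $\log 2n$ can be replaced by $1$.

So the $O(1/n)$ error of [GNW] already holds for $t=O(n^{-2})$, for all distinct pairs outside the cut locus. I do not claim that the term $\sqrt t$ is optimal.

**Theorem 3 (exact limit).** Let $d\ge2$, $x\ne y$ and $nt_n\to c\in[0,\infty)$. Then
$$D_n^\vee(t_n)\to\Phi(L,c):=\begin{cases}L,&c\le L^2,\\ \sqrt c\,\exp\big(\frac{L^2}{2c}-\frac12\big),&c\ge L^2.\end{cases}$$

Let $\mathrm{II}$ be the second fundamental form, $H=\operatorname{tr}\mathrm{II}$, and $\sqcup\!\sqcup$ the shuffle product. Throughout, $e_1,\dots,e_d$ is an orthonormal basis of the tangent space at the point under consideration.

**Theorem 4 (full curvature).** Let $d\ge2$, $u\in T_xM$ and $\nu\perp T_xM$. Then
$$\lim_{t\to0}t^{-3}\sum_i\big\langle\psi_5(t,x,x),(e_i\otimes\nu)\sqcup\!\sqcup(u\otimes e_i\otimes u)\big\rangle=\frac{\langle(8d-7)\,\mathrm{II}(u,u)+(d-2)|u|^2H,\ \nu\rangle}{360}.$$

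The trace of the right side in $u$ is $(d-1)(d+7)\langle H,\nu\rangle/360$. The formula therefore determines $H$ and then $\mathrm{II}$. The Gauss equation then gives the Riemann tensor at $x$.

## 2. Preliminaries

Let $p_t$ be the heat kernel of $\Delta/2$. We use these standard facts for bounded $t$.

- **(H1)** $C^{-1}t^{-d/2}e^{-\rho^2/2t}\le p_t\le Ct^{-d+1/2}e^{-\rho^2/2t}$ [Hs, Theorem 5.3.4].
- **(H2)** $p_t\le Ct^{-d/2}e^{-\rho^2/3t}$ [LY] and $|\nabla\log p_t|\le C(\rho/t+t^{-1/2})$ [ST]. With (H1), these give $p_t+\sqrt t\,|\nabla p_t|\le Cp_{2t}$.
- **(H3)** $\nabla_z\log p_t(z,y)=t^{-1}\exp_z^{-1}y+O(1)$, uniformly on compact sets of pairs outside the cut locus [Lu, Theorem 1.1].
- **(H4)** $\Delta\rho(\cdot,y)^2\le C$ as distributions (Laplacian comparison).

By [GNW, Section 3], the tensor series $U$ with components $U_n(t,x,y)=p_t(x,y)\psi_n(t,x,y)$ is the fundamental solution, in the variable $x$, of
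$$\partial_tU=\tfrac12\Delta U+e_i\otimes\nabla_iU+\tfrac12(H+e_i\otimes e_i)\otimes U.\tag{1}$$
Repeated indices $i$ are summed. A linear map $A$ from $E$ to matrices is always extended to tensors by $A(v_1\otimes\dots\otimes v_k)=A(v_1)\cdots A(v_k)$.

The first lemma is a probabilistic form of the shuffle inequality of Chang, Lyons and Ni [CLN]. We apply it to products of squares, so that no cancellation can occur between different paths.

**Lemma 5.** Let $w_j\in E^{\otimes m_j}$ be unit tensors, let $Z_j=m_j!\langle S_{m_j}(X),w_j\rangle$, and let $n=r+\sum m_j$ with $r\ge 0$. Then
$$D_n^n\ge|y-x|^r\,\Big|\mathbb E\prod_jZ_j\Big|.$$
If each $w_j$ is a product of unit vectors, the same holds for $D_n^\vee$. In particular, for unit $w$,
$$\|m!\langle S_m,w\rangle\|_{L^{2j}}\le D_{2jm}^m,\qquad D_m\le D_{2jm}.\tag{2}$$

*Proof.* Since $S_1=y-x$ is deterministic, we can append $r$ factors equal to $|y-x|$ and assume $r=0$. By the shuffle identity, $\prod Z_j=n!\langle S_n,w\rangle$, where $w$ is an average of permutations of $\bigotimes w_j$. Take expectations. The last inequality follows from the preceding one by Jensen's inequality. ∎

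**Lemma 6.** With $C$ depending only on $M\subset E$, for all $n\geq1$,
$$|U_n|\le\frac{(C\sqrt t)^n}{(n/2)!}\,p_{2t},\qquad D_n\le C(L+\sqrt{nt}),\qquad\|S_n(X)\|_{L^2}\le\frac{C^n(L+\sqrt{nt})^n}{n!}.$$

*Proof.* Duhamel's formula for (1) and an integration by parts give
$$U_n(t,x,y)=\int_0^t\!\!\int_M\Big[-\big(\nabla_zp+\tfrac12pH\big)\otimes U_{n-1}+\tfrac12p\,e_i\otimes e_i\otimes U_{n-2}\Big]\,dz\,ds.$$
Here $p=p_{t-s}(x,z)$, the $U_k$ are evaluated at $(s,z,y)$, and $U_{-1}=0$. The first bound follows by induction from (H2), the semigroup property and the beta integral.

By (H1) and (H2) it gives $D_n\le C\sqrt{nt}\,e^{L^2/(2nt)}$. Apply this to an even multiple $n'$ of $n$ with $L^2/t\le n'\le L^2/t+2n$, and use $D_n\le D_{n'}$. This proves the second bound. The third follows from (2), applied to each of the $N^n$ coordinates. ∎

The next lemma uses the order-statistics representation from [HL].

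**Lemma 7.** Let $\gamma:[0,1]\to E$ be piecewise smooth with constant speed $\ell>0$. Suppose its unit tangent satisfies $|\tau_s-\tau_{s'}|\le K(|s-s'|+m^{-1/2})$. If $m\ge m_0(K)$, there is a product $w$ of unit vectors with
$$m!\langle S_m(\gamma),w\rangle\ge2c_0\ell^m,\qquad c_0=c_0(K)\in(0,1).$$

*Proof.* Let $s_1<\dots<s_m$ be uniform order statistics. Put $v_k=\tau_{k/(m+1)}$, $w=\bigotimes v_k$ and $\delta_k=|\tau_{s_k}-v_k|$. Then
$$m!\langle S_m(\gamma),w\rangle=\ell^m\,\mathbb E\prod_k(1-\delta_k^2/2).$$
Since $\operatorname{Var}s_k\le1/(4m)$, we have $\mathbb E\sum\delta_k^2\le3K^2$. By Glivenko–Cantelli, $\max\delta_k\le1$ with probability $1-o(1)$. On that event the product is at least $\exp(-\sum\delta_k^2)$, and it is always at least $-1$. By Markov's inequality its mean is at least $\frac12e^{-6K^2}-o(1)$. ∎

## 3. Upper bounds

We apply the weighted $L^2$ method of Davies [D] to (1).

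**Proposition 8.** Let $L>0$. With $C$ depending only on $M\subset E$,
$$D_n^\vee(t)\le(2n/t)^{C/n}\,\Phi(L,nt).\tag{3}$$
If $nt\le L^2/2$, then
$$\log\frac{D_n(t)}L\le\frac{d\,(nt)^2}{2L^4}+C\Big(\frac t{nL^2}\Big)^{1/3}+\frac{C\log(2/t)}n.\tag{4}$$

*Proof.* Fix $\lambda>0$. We use two choices of a Euclidean space $\mathcal H$, a unit vector $\xi_0$, and a map $A:E\to\operatorname{End}\mathcal H$.

(I) Fix unit vectors $v_1,\dots,v_n\in E$. Let $\mathcal H$ have orthonormal basis $\xi_0,\dots,\xi_n$. Put $A(e)\xi_{k-1}=\lambda\langle e,v_{n-k+1}\rangle\xi_k$ and $A(e)\xi_n=0$.

(II) Let $\mathcal H=\bigoplus_{k\le n}E^{\otimes k}$ and $\xi_0=1$. Put $A(e)v=\lambda\,e\otimes v$, truncated at level $n$.

Write $A_i=A(e_i)$. In both cases $\sum|A_i^*v|^2\le\lambda^2|v|^2$, and $\|A(T)\|\le\lambda^k|T|$ for $T\in E^{\otimes k}$. The sum $\sum|A_iv|^2$ is at most $\lambda^2|v|^2$ in case (I) and at most $d\lambda^2|v|^2$ in case (II).

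Let $u(s,z)=A(U(s,z,y))\xi_0$. Its top component is $\lambda^n\langle U_n,v_1\otimes\dots\otimes v_n\rangle$ in case (I) and $\lambda^nU_n$ in case (II). For $\alpha\ge0$ and a 1-Lipschitz function $f$ on $M$, put $v=e^{\alpha f}u$ and $\nu=-\nabla f$.

*Step 1: reduction to an energy bound.* Suppose that $\frac d{ds}\int|v|^2\le\Lambda\int|v|^2$ with $\Lambda\ge0$. Let $h=\min(t/2,(\alpha+\lambda)^{-2})$. Lemma 6 and (H2) give
$$\|A(U(h,z,z'))\|\le Ch^{-d/2}e^{-\alpha\rho(z,z')}.$$
Use this kernel bound on $[0,h]$ and $[t-h,t]$, and the energy bound in between. After dividing by $p_t(x,y)\ge C^{-1}e^{-L^2/2t}$, we get
$$\frac{|u(t,x)|}{p_t(x,y)}\le Ch^{-d}\exp\Big(\frac{L^2}{2t}+\frac{\Lambda t}2-\alpha\big(f(x)-f(y)\big)\Big).\tag{5}$$
To find $\Lambda$, integrate (1) by parts:
$$\frac d{ds}\int|v|^2=-\int\big\langle\nabla_iv+(A_i+\alpha\nu_i)v,\ \nabla_iv-(A_i^*+\alpha\nu_i)v\big\rangle.\tag{6}$$

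*Step 2: case (I).* Since $-\langle a,b\rangle\le|a-b|^2/4$, we may take $\Lambda=(\alpha+\lambda)^2$. Let $f=\rho(\cdot,y)$.

If $nt\le L^2$, take $\lambda=n/L$ and $\alpha=L/t-\lambda$. The exponent in (5) is then $n$. If $nt\ge L^2$, take $\lambda=\sqrt{n/t}$ and $\alpha=0$. The exponent is then $L^2/2t+n/2$. In both cases Stirling's formula gives (3).

*Step 3: case (II).* Take $\lambda=n/L$ and $\alpha=L/t-\lambda$, so that $\alpha\ge L/2t\ge\lambda$. Let $f=(\rho(\cdot,y)^2+\eta^2)^{1/2}$ with $\eta>0$. Then $|\nu|^2=1-\eta^2/f^2$ almost everywhere. By (H4), $\Delta f\le C/f$ as distributions.

Define $w_i$ by $A_i^*v=\lambda(\nu_iv+w_i)$, and let $|w|^2=\sum|w_i|^2$. Expanding $|w|^2$ gives
$$\langle v,A(\nu)^*v\rangle\le\lambda\big(|v|^2-\tfrac12|w|^2\big).\tag{7}$$
The right side of (6) is the integral of
$$-|\nabla v|^2+\langle\nabla_iv,(A_i^*-A_i)v\rangle+\langle A_iv,A_i^*v\rangle+2\alpha\langle v,A(\nu)^*v\rangle+\alpha^2|\nu|^2|v|^2 .$$
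The divergence theorem, applied to the one-form $e\mapsto\langle v,A(e)v\rangle$, gives
$$\int\langle\nabla_iv,(A_i^*-A_i)v\rangle=\int\Big(2\lambda\langle\nabla_iv,w_i\rangle+\lambda\langle\nu,\nabla|v|^2\rangle+\langle v,A(H)v\rangle\Big).$$
So the first two terms together contribute at most $\int\big(\lambda^2|w|^2+C\lambda(1+1/f)|v|^2\big)$. For the third term,
$$\langle A_iv,A_i^*v\rangle\le\lambda\langle v,A(\nu)^*v\rangle+\sqrt d\,\lambda^2|v||w|.$$
By (7) and $\lambda\le\alpha$, the right side of (6) is therefore at most the integral of
$$\Big((\alpha+\lambda)^2+C\lambda+\frac{C\lambda}f-\frac{\alpha^2\eta^2}{f^2}\Big)|v|^2+\sqrt d\,\lambda^2|v||w|-\frac{\alpha\lambda}2|w|^2 .$$
Maximising over $1/f$ and over $|w|$, we may take
$$\Lambda=(\alpha+\lambda)^2+\frac{d\lambda^3}{2\alpha}+C\lambda+\frac{C\lambda^2}{\alpha^2\eta^2}.$$
Choose $\alpha\eta=(t\lambda^2)^{1/3}$. Since $f(x)-f(y)\ge L-\eta$ and $\lambda t\le L/2$, the exponent in (5) is at most
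$$n+\frac{d\,n^3t^2}{2L^4}+C(t\lambda^2)^{1/3}+C.$$
Stirling's formula and $n\le C/t$ give (4). ∎

**The upper bounds in Theorems 1–3.** Those in Theorems 1(b) and 3 follow at once from (4) and (3).

For Theorem 2 we may assume that $t$ is small, by Lemma 6. If $n\ge t^{-2/3}$, the last two terms of (4) are $O(t^{5/9})$, which suffices. Otherwise choose an even multiple $n'$ of $n$ in $[t^{-2/3},3t^{-2/3}]$. Then (2) and (4) give $D_n\le D_{n'}\le L+Ct^{5/9}$.

## 4. The lower bound for all pairs

Rescale time to $[0,1]$. As in [GNW], we use normal coordinates $\xi_s=\exp_y^{-1}X_s$. By (H3), while $X$ stays in a compact set disjoint from the cut locus of $y$,
$$d\xi_s=-\frac{\xi_s}{1-s}\,ds+O(t)\,ds+\sqrt t\,\sigma(\xi_s)\,dB_s,\tag{8}$$
where $\sigma$ is smooth and $\sigma(0)=I$. Hence
$$\delta_s:=\frac{\xi_s}{1-s}-\xi_0=\sqrt t\int_0^s\frac{\sigma(\xi_u)\,dB_u}{1-u}+O\Big(t\log\frac1{1-s}\Big).\tag{9}$$
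We write $[\zeta^k]$ for the coefficient of $\zeta^k$ in a power series.

**Lemma 9.** Let $(x,y)$ range over a compact set outside the cut locus, and let $\gamma$ be the minimising geodesic from $x$ to $y$. There is $C$ such that, for small $t$ and $\epsilon=C\sqrt t$, some event $\Omega$ of probability at least $1/2$ satisfies
$$\big\|1_\Omega\big(S_k(X)-S_k(\gamma)\big)\big\|_{L^2}\le[\zeta^k]\ e^{L\zeta}\Big(\frac1{1-\epsilon\zeta}-1\Big)\quad\text{for all }k.$$

*Proof.* Let $T$ be the first time at which $|\delta_s|\ge K\sqrt t(1-s)^{-3/4}$, with $T=1$ if there is none. Before $T$ we have $|\xi_s-(1-s)\xi_0|\le K\sqrt t$, so (8) applies for small $t$.

The stopped stochastic integral in (9) has variance at most $C/(1-s)$. Doob's inequality on the intervals $2^{-j-1}\le1-s\le2^{-j}$ gives $\mathbb P(T<1)\le CK^{-2}\sum_j2^{-j/2}$ for large $K$. Fix $K$ so that this is at most $1/2$, and put $\Omega=\{T=1\}$.

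Let $Y_s=(X-\gamma)_{s\wedge T}$. Itô's formula for $X=\exp_y\xi$ gives $dY=b\,ds+d\mathcal M$, where $\mathcal M$ is a martingale and
$$|b_s|\le C\sqrt t\,(1-s)^{-3/4},\qquad d\operatorname{tr}\langle\mathcal M\rangle_s\le Ct\,ds.$$
Let $\tilde S(s)$ be the signature of $\gamma+Y$ on $[0,s]$, and let $G(u,s)$ be that of $\gamma$ on $[u,s]$. Variation of constants gives, in Itô form,
$$\tilde S(s)=G(0,s)+\int_0^s\tilde S(u)\otimes\big(dY_u+\tfrac12d\langle\mathcal M\rangle_u\big)\otimes G(u,s).$$

Put $q=(\epsilon\zeta/2)+(\epsilon\zeta/2)^2$. Assume inductively that $\|\tilde S_i(s)\|_{L^2}\le[\zeta^i]\,e^{Ls\zeta}/(1-q)$ for all $i<k$ and all $s$. Since $|G_j(u,s)|\le[\zeta^j]e^{L(s-u)\zeta}$, for $l<k$ we have
$$\sum_{i+j=l}\|\tilde S_i(u)\|_{L^2}\,|G_j(u,s)|\le[\zeta^l]\frac{e^{Ls\zeta}}{1-q}.$$
This bound does not depend on $u$. If the constant in $\epsilon$ is large enough, Minkowski's inequality and the Itô isometry give
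$$\|\tilde S_k(s)-G_k(0,s)\|_{L^2}\le[\zeta^k]\frac{q\,e^{Ls\zeta}}{1-q}.$$
This closes the induction. Finally, $\tilde S(1)=S(X)$ on $\Omega$, and the coefficients of $1/(1-q)$ are at most those of $1/(1-\epsilon\zeta)$. ∎

**Lemma 10.** Given $L_0>0$, there are $\kappa,c_0,c_1,m_0>0$ with the following property. Suppose $L\ge L_0$ and $m_0\le m\le\kappa t^{-1/2}-1$. Then there are products of unit vectors $w_m,w_{m+1}$ such that
$$\mathbb P\big(k!\langle S_k(X),w_k\rangle\ge c_0L^k\text{ for }k=m,m+1\big)\ge c_1m^{-d}.$$
On compact sets outside the cut locus, the factor $m^{-d}$ can be omitted.

*Proof.* Taking $\kappa$ small also makes $t$ small. We use the inequality
$$\frac{\ell^{k-j}}{(k-j)!}\le\frac{\ell^k}{k!}\Big(\frac k\ell\Big)^j.$$
It shows that the bound in Lemma 9 is at most $C\kappa L^k/k!$ for $k\le m+1$. Outside the cut locus, the claim then follows from Lemma 7 and Chebyshev's inequality.

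In general, condition on the midpoint $z$ of the bridge. Following Molchanov [Mo], consider
$$\mathcal E(z)=\rho(x,z)^2+\rho(z,y)^2-L^2/2\ge0.$$
By (H1), the density of $z$ is at most $Ct^{-C}e^{-\mathcal E(z)/t}$. So for a suitable $C'$, the set $\mathcal Z=\{\mathcal E\le C't\log(1/t)\}$ has probability at least $1/2$.

The zeros of $\mathcal E$ are midpoints of minimising geodesics, and these are not cut points of $x$ or $y$. By compactness of $M^3$ there is $\epsilon_0>0$ such that, whenever $\mathcal E(z)\le\epsilon_0$, the pairs $(x,z)$ and $(z,y)$ lie in one fixed compact set outside the cut locus. In this region $\mathcal E$ is smooth with uniformly bounded Hessian. Since $\mathcal E\geq0$, it follows that $|\nabla\mathcal E|^2\le C\mathcal E$ on $\mathcal Z$.

Let $\gamma_z$ be the broken geodesic through $x,z,y$, of length $\ell_z\ge L$. We have $\nabla\mathcal E=-2(\exp_z^{-1}x+\exp_z^{-1}y)$. So for $z\in\mathcal Z$, the unit tangent of $\gamma_z$ jumps by at most
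$$C\sqrt{t\log(1/t)}\le(m+1)^{-1/2}.$$
Geodesics have bounded curvature in $E$. Hence Lemma 7 applies to $\gamma_z$ at levels $m$ and $m+1$, with a uniform $K$.

Cover $\mathcal Z$ by $O((m/\kappa)^d)$ balls of radius $\kappa/m$ centred in $\mathcal Z$. One of them, with centre $z'$, meets $\mathcal Z$ in a set of probability at least $C^{-1}(\kappa/m)^d$. Let $z$ be in this set, and run each half of $\gamma_z$ and $\gamma_{z'}$ in time $1/2$. Their velocities differ by at most $C\kappa/m$. So, for $k\le m+1$,
$$k!\,|S_k(\gamma_z)-S_k(\gamma_{z'})|\le(\ell_{z'}+C\kappa/m)^k-\ell_{z'}^k\le C\kappa\,\ell_{z'}^k.$$

Given $z$, the two halves of $X$ are independent bridges. Apply Lemma 9 to each and use Chen's identity. On an event of conditional probability at least $1/4$, the conditional $L^2$ norm of $S_k(X)-S_k(\gamma_z)$ is at most
$$[\zeta^k]\,e^{\ell_z\zeta}\big((1-\epsilon\zeta)^{-2}-1\big)\le C\kappa\,\ell_{z'}^k/k!.$$
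Take $w_k$ from Lemma 7 applied to $\gamma_{z'}$. For small fixed $\kappa$, Chebyshev's inequality completes the proof. ∎

**Proof of Theorems 2 and 1(a).** For the lower bound in Theorem 2, we may assume that $n$ is large and $t$ is small. Write $n=2n_0+r$ with $r\in\{0,1\}$. Put
$$j=\lceil2n_0\sqrt t/\kappa\rceil,\qquad m=\lfloor n_0/j\rfloor.$$
Then Lemma 10 applies to $m$, and $n_0$ is a sum of $j$ numbers from $\{m,m+1\}$.

Use each of the corresponding $j$ functionals twice in Lemma 5. Their product is nonnegative, so
$$(D_n^\vee)^n\ge|y-x|^r\,c_1m^{-d}\,c_0^{2j}L^{2n_0}.$$
Now $|y-x|\ge L/C$ and $j\le1+n\sqrt t/\kappa$. Taking $n$-th roots proves the lower bound. Outside the cut locus the factor $m^{-d}$ is absent, and so is the logarithm. This completes Theorem 2.

Theorem 1(a) follows from Theorem 2 for pairs with $L\ge L_0$. For the other pairs, Lemma 6 gives $|D_n-L|\le C(L_0+\sqrt{nt})$. Let $L_0\to0$. ∎

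## 5. Lower bounds at the critical scale

We test the signature against matrix developments, as was done for other purposes in [HL] and [BG]. Given a linear map $A:E\to\mathbb R^{q\times q}$, put
$$\Gamma^\lambda(X)=\sum_k\lambda^kA(S_k(X)).$$
This solves $d\Gamma=\lambda\Gamma A(\circ dX)$. Lemma 6, applied to the bridge and to its reversal, gives
$$\|\Gamma^\lambda(X)^{\pm1}\|_{L^2}\le C_A\exp\big(C_A(\lambda L+\lambda^2t)\big).\tag{10}$$

For symmetric matrices $P$, let $\mathcal A(e)P=A(e)P+PA(e)^\top$. For $\omega\in T_zM$ define
$$\mathcal L_{z,\omega}=\tfrac12\sum_i\big(\langle\omega,e_i\rangle+\mathcal A(e_i)\big)^2 .$$
Let $B$ be a Euclidean Brownian motion in $T_zM$, and let $\Gamma_s=\Gamma^1(B|_{[0,s]})$. Itô's formula gives
$$e^{s\mathcal L_{z,\omega}}P=\mathbb E\big[e^{\langle\omega,B_s\rangle}\Gamma_sP\Gamma_s^\top\big].\tag{11}$$
Matrix inequalities below are inequalities of quadratic forms.

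**Proposition 11.** Let $\gamma:[0,1]\to M$ be a smooth curve from $x$ to $y$ with constant speed $\ell$. Let $\theta>0$ and $\beta\in\mathbb R$. Suppose that for every $(z,\omega)\in TM$ there is $P>0$ with
$$\mathcal L_{z,\omega}P>(\ell|\omega|/\theta+\beta)P.\tag{12}$$
Fix $m\ge1$ and $\eta>0$, and let $\Omega=\{|S_{\le m}(X)-S_{\le m}(\gamma)|<\eta\}$. Then
$$\liminf_{t\to0}\ t\log\mathbb E\big[|\Gamma^{\theta/t}(X)|^2;\Omega\big]\ge L^2/2+\theta^2\beta.$$

*Proof.* *Step 1: unconditioned motion.* We use a perturbed test function, in the spirit of [Ev]. Let $\Pi_z$ be the orthogonal projection onto $T_zM$, and let $(\mathbf e_a)$ be an orthonormal basis of $E$. The equation
$$dW=\sqrt t\sum_a\Pi_W\mathbf e_a\circ dB^a,\qquad W_0=x,$$
defines Brownian motion on $M$ run at speed $t$.

The process $\Xi_s=(W_s,S_{\le m}(W|_{[0,s]}))$ takes values in $M\times\bigoplus_{k\le m}E^{\otimes k}$. At a point $(z,g)$ of this space, lift $e\in T_zM$ to $\hat e=(e,g\otimes e)$, truncated at level $m$.

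Let $O$ be a bounded neighbourhood of $(y,S_{\le m}(\gamma))$. Choose a smooth $\phi_1\le0$ that vanishes at this point and equals $-K$ outside $O$. Define $\phi_s$ by the transport equation
$$\partial_s\phi+\hat V_s\phi=0,\qquad V_s(z)=\Pi_z\dot\gamma_s.$$
The flow of $\hat V$ is global, because it is linear in $g$. So $\phi+K$ has compact support. The flow line from $(x,1)$ is the lift of $\gamma$, so $\phi_0(x,1)=0$.

Define $\omega=\omega(s,z,g)\in T_zM$ by $\theta\langle\omega,e\rangle=\hat e\phi_s$. Since $|V_s|\le\ell$, we have $\partial_s\phi\ge-\ell\theta|\omega|$.

Condition (12) is open in $(z,\omega)$ and convex in $P$. A partition of unity therefore gives a smooth solution $P(z,\omega)$. Evaluate it at $\omega(s,z,g)$. Then $P$, $P^{-1}$ and the derivatives of $P$ used below are bounded, independently of $t$. With $\lambda=\theta/t$ and $\Gamma_s=\Gamma^\lambda(W|_{[0,s]})$, set
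$$R_s=e^{\phi_s(\Xi_s)/t}\operatorname{tr}(\Gamma_sP\Gamma_s^\top).$$
Differentiating this function along the lift of $e$ to the variables $(\Xi,\Gamma)$ replaces $P$ by
$$\lambda\big(\langle\omega,e\rangle+\mathcal A(e)\big)P+\hat eP.$$
Do this twice with $e=\Pi_z\mathbf e_a$, sum over $a$, and multiply by $t/2$. It follows that the drift of $R$ is obtained by replacing $P$ with
$$t^{-1}\big(\partial_s\phi\,P+\theta^2\mathcal L_{z,\omega}P\big)+O(1)\ \ge\ (\theta^2\beta/t-C)P.$$
Hence $\mathbb ER_1\ge C^{-1}e^{\theta^2\beta/t}$.

By Gronwall's inequality, $\mathbb E|\Gamma_1|^2\le Ce^{C'/t}$ with $C'$ independent of $K$. For large fixed $K$, the event $\{\Xi_1\notin O\}$ thus contributes negligibly to $\mathbb ER_1$. So, for small $t$,
$$\mathbb E\big[|\Gamma_1|^2;\Xi_1\in O\big]\ge C^{-1}e^{\theta^2\beta/t}.\tag{13}$$

*Step 2: pinning.* For large $|\omega|$, the matrix $P=I$ satisfies (12), locally uniformly in $\theta$. By compactness, (12) therefore remains valid with $\theta'=(1-\delta)\theta$ for small $\delta>0$. Apply (13) with $\theta'$ and $t'=(1-\delta)t$, which leaves $\lambda$ unchanged. Take
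$$O=\{\rho(z,y)<\delta,\ |g-S_{\le m}(\gamma)|<\delta\}.$$

The law of $X|_{[0,t']}$ has density $p_{\delta t}(z,y)/p_t(x,y)$ relative to Brownian motion, where $z$ is the endpoint. On $O$ this density is at least $C^{-1}t^de^{(L^2-\delta)/2t}$, by (H1).

Conditionally, the rest $X'$ of the path is a bridge from $z$ to $y$ with lifetime $\delta t$. Let $t\le\delta$. By Lemma 6 and (10), with conditional probability at least $1/2$,
$$|S_{\le m}(X')-1|\le C\delta,\qquad|\Gamma^\lambda(X')^{-1}|\le Ce^{C\delta/t},$$
where $C$ is independent of $\delta$. For small $\delta$, Chen's identity then shows that $\Omega$ occurs and that
$$|\Gamma^\lambda(X)|\ge C^{-1}e^{-C\delta/t}\,|\Gamma^\lambda(X|_{[0,t']})|.$$
The lower limit in the statement is thus at least $L^2/2+\theta^2\beta-C\delta$. Let $\delta\to0$. ∎

**Proof of Theorem 3.** The case $c=0$ follows from Theorem 2. Let $c>0$ and $\ell>L$. Since $d\ge2$, adding transverse oscillations to a geodesic gives a smooth curve $\gamma$ from $x$ to $y$ with constant speed $\ell$.

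Apply Proposition 11 with $A=0$, $q=1$, $\theta=1$ and any $\beta<-\ell^2/2$. This gives
$$\mathbb P(\Omega)\ge\exp\big(-(\ell^2-L^2+o(1))/2t\big),$$
a large deviation bound of a known type (compare [In]).

Fix a large $m$, take $w$ from Lemma 7, and choose $\eta$ so that $m!\langle S_m(X),w\rangle\ge c_0\ell^m$ on $\Omega$. Write $n=2jm+r$ with $0\le r<2m$. Lemma 5 gives
$$(D_n^\vee)^n\ge|y-x|^r(c_0\ell^m)^{2j}\,\mathbb P(\Omega).$$
Let $n\to\infty$ and then $m\to\infty$. We obtain
$$\liminf D_n^\vee(t_n)\ge\ell\,e^{-(\ell^2-L^2)/2c}.$$
The supremum over $\ell>L$ is $\Phi(L,c)$, which matches (3). ∎

For $c\le L^2$ this argument gives no excess over $L$. The excess in the Hilbert–Schmidt norm comes from the quadratic variation transverse to the geodesic. The following matrices detect it.

**Lemma 12.** Let $d\ge2$, $0<\varepsilon\le1$, $\kappa>0$ and $\beta=2\kappa-\kappa^2/2+\varepsilon/2$. There are $q$ and $A:E\to\mathbb R^{q\times q}$ such that:

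(i) for every $(z,\omega)\in TM$ there is $P>0$ with $\mathcal L_{z,\omega}P>(\kappa|\omega|+\beta)P$;

(ii) each matrix entry of $A$, as a functional on $E^{\otimes k}$, has norm at most $C_Ae^{k\varepsilon^2/2}$.

*Proof.* Every map $A$ considered here satisfies $\|A(e)\|\le3|e|$ in operator norm. So there is $R$, independent of $A$ and $q$, such that $P=I$ works in (i) when $|\omega|\ge R$. Let $\chi_A(z,\omega)$ be the largest real part of an eigenvalue of $\mathcal L_{z,\omega}$. It is continuous in $(A,z,\omega)$.

*Step 1: one block.* Given $(z,\omega)$, choose orthonormal $a,b\in T_zM$ with $\omega=|\omega|a$. Put
$$A(e)=\begin{pmatrix}\langle a,e\rangle&\sqrt\varepsilon\langle b,e\rangle\\ \sqrt\varepsilon\langle b,e\rangle&0\end{pmatrix}.$$
With the notation of (11), for real $\mu$,
$$\mathbb E\big[e^{\mu\langle a,B_s\rangle}\Gamma_s\big]=\exp\Big(\tfrac s2\big((\mu+A(a))^2+A(b)^2\big)\Big).$$
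This matrix is diagonal, with first entry $e^{s((\mu+1)^2+\varepsilon)/2}$. By Cauchy–Schwarz,
$$\mathbb E\big[e^{\langle\omega,B_s\rangle}(\Gamma_s)_{11}^2\big]\ge\frac{\big(\mathbb E[e^{(|\omega|+1)\langle a,B_s\rangle}(\Gamma_s)_{11}]\big)^2}{\mathbb E\,e^{(|\omega|+2)\langle a,B_s\rangle}}=e^{s\left((|\omega|+2)^2/2+\varepsilon\right)}.$$
By (11), $\chi_A(z,\omega)\ge\frac12(|\omega|+2)^2+\varepsilon$. Since $\frac12(|\omega|+2)^2\ge\kappa(|\omega|+2)-\kappa^2/2$, this gives
$$\chi_A(z,\omega)>\kappa|\omega|+\beta.\tag{14}$$
Also, with $P_0=\operatorname{diag}(1,\varepsilon)$,
$$\sum_{j=1}^NA(\mathbf e_j)P_0A(\mathbf e_j)^\top<e^{\varepsilon^2}P_0,\tag{15}$$
because the left side equals $\operatorname{diag}(1+\varepsilon^2,\varepsilon)$.

*Step 2: all points at once.* By compactness, a direct sum of finitely many such blocks satisfies (14) for all $(z,\omega)$ with $|\omega|\le R$. It satisfies (15) with a block diagonal $P_0>0$. By repeating a block we may assume $q\ge4$. Both inequalities survive small perturbations of $A$.

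*Step 3: irreducibility.* Fix $0<k<q$. Consider the triples $(z,V,A)$ in which $V\subset\mathbb R^q$ is a $k$-dimensional subspace invariant under $A(T_zM)$. They form a manifold of dimension
$$d+k(q-k)+Nq^2-d\,k(q-k).$$
This is less than $Nq^2$, since $d\ge2$ and $k(q-k)\ge3$. Its projection to the space of maps $A$ therefore has measure zero. After a small perturbation, $A(T_zM)$ has no nontrivial invariant subspace for any $z\in M$.

By (11), $e^{s\mathcal L_{z,\omega}}$ preserves the cone of positive semidefinite matrices. The Perron–Frobenius theorem for semigroups preserving a cone [SV] gives a nonzero $P\ge0$ with $\mathcal L_{z,\omega}P=\chi_A(z,\omega)P$. If $P\xi=0$, then
$$0=\xi^\top(\mathcal L_{z,\omega}P)\xi=\sum_i\xi^\top A(e_i)PA(e_i)^\top\xi.$$
So $\ker P$ is invariant under every $A(e_i)^\top$, and irreducibility forces $P>0$. Now (14) gives (i).

Iterating (15) gives $\sum_wA(w)P_0A(w)^\top\le e^{k\varepsilon^2}P_0$, where $w$ runs over the standard basis of $E^{\otimes k}$. This gives (ii). ∎

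**Proof of the lower bound in Theorem 1(b).** Put
$$c_*=\min(c,L^2),\qquad\varepsilon=\kappa_0c_*/L^2,\qquad\theta=4\varepsilon L,$$
where $\kappa_0\le1/2$ will depend only on $M\subset E$. Take $A$ from Lemma 12 with $\kappa=L/\theta$.

Let $\gamma$ be a minimising geodesic and fix a large $m$. By Lemma 7, we can choose a unit $w$ and $\eta>0$ so that
$$Y:=m!\langle S_m(X),w\rangle\ge c_0L^m$$
on the event $\Omega$ of Proposition 11.

Write $t=t_n$, $\lambda=\theta/t$ and $\mu=\lambda e^{\varepsilon^2/2}$. Define
$$b_k=\sup_{|w'|=1}\|1_\Omega\,k!\langle S_k(X),w'\rangle\|_{L^2}.$$
We have $L^2/2+\theta^2\beta=2\theta L(1+\varepsilon^2)$ and $1+\varepsilon^2\ge e^{7\varepsilon^2/8}$. So Lemma 12(ii) and Proposition 11 give
$$C_A\sum_k\frac{\mu^kb_k}{k!}\ \ge\ \|1_\Omega\Gamma^\lambda(X)\|_{L^2}\ \ge\ \exp\big(\mu Le^{3\varepsilon^2/8}-o(1/t)\big).\tag{16}$$

For large $n$ and $k>n/2$ we have $kt\ge c_*/3$. By (2) and Lemma 6,
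$$\frac{\mu^kb_k}{k!}\le\Big(\frac{C\theta(L+\sqrt{kt})}{kt}\Big)^k\le(C'\kappa_0)^k,$$
with $C'$ depending only on $M\subset E$. Fix $\kappa_0\le1/(2C')$. These terms then have sum at most $1$.

If $b_k\le(Le^{\varepsilon^2/4})^k$ for all $1\le k\le n/2$, the sum in (16) is at most $1+\exp(\mu Le^{\varepsilon^2/4})$. This contradicts (16) for large $n$. Hence there are $1\le k\le n/2$ and a unit $w'$ such that $Z=k!\langle S_k(X),w'\rangle$ satisfies
$$\mathbb E[Z^2;\Omega]\ge(Le^{\varepsilon^2/4})^{2k}.$$

Let $j=\lfloor n/2k\rfloor$, so that $2jk\ge n/2$. Write $n=2jk+2im+r$ with $0\le r<2m$. Lemma 5 and Jensen's inequality give
$$D_n^n\ge|y-x|^r\,\mathbb E[Y^{2i}Z^{2j}]\ge|y-x|^r(c_0L^m)^{2i}(Le^{\varepsilon^2/4})^{2jk}.$$
Thus $\liminf D_n(t_n)\ge c_0^{1/m}Le^{\varepsilon^2/8}$. Letting $m\to\infty$ proves the bound with $a=\kappa_0^2/8$.

Finally, if $nt_n\not\to0$, apply (b) along a subsequence on which $nt_n$ has a nonzero limit in $(0,\infty]$. Together with (a), this proves the equivalence in Theorem 1. ∎

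## 6. Proof of Theorem 4

Translate so that $x=0$. By homogeneity we may assume $u=e_1$. Write $X^i=\langle X,e_i\rangle$ and $X^\nu=\langle X,\nu\rangle$. Since $X$ is a loop, integration by parts gives
$$\langle S_2,e_i\otimes\nu\rangle=-\int X^\nu\circ dX^i,\qquad\langle S_3,e_1\otimes e_i\otimes e_1\rangle=-\int(X^1)^2\circ dX^i.$$
By the shuffle identity, the $i$-th summand in the theorem is the mean of their product. It vanishes for $i=1$. In normal coordinates,
$$X^i=\xi^i+O(|\xi|^3),\qquad X^\nu=\tfrac12Q(\xi,\xi)+O(|\xi|^3),\qquad Q=\langle\mathrm{II},\nu\rangle.$$

Modify the coefficients of (8) outside a fixed ball, so that $\sigma$ is bounded and Lipschitz and the $O(t)$ term is uniform. Apply the Burkholder–Davis–Gundy inequality to (9), with $\xi_0=0$, on dyadic intervals. This gives $\|\sup_s|\xi_s|\|_{L^p}\le C_p\sqrt t$ for every $p$. So the loop leaves the ball with probability $O(t^k)$ for every $k$. By Lemma 6, this event is negligible.

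Let $\beta_s=(1-s)\int_0^s(1-u)^{-1}dB_u$, a standard Euclidean bridge. Since $|\sigma(\xi)-I|\le C|\xi|$, formula (9) also gives
$$\|t^{-1/2}\xi_s-\beta_s\|_{L^p}\le C_p\sqrt{t(1-s)}.$$
Write the two line integrals in Itô form using (8). As $(1-s)^{-1/2}$ is integrable, each integral divided by $t^{3/2}$ converges in $L^2$ to the integral of its quadratic part along $\beta$. The required limit is therefore
$$\frac12\sum_{i\ge2}\mathbb E\Big[\int_0^1 Q(\beta,\beta)\circ d\beta^i\int_0^1(\beta^1)^2\circ d\beta^i\Big].$$

The off-diagonal entries of $Q$ contribute zero, by symmetry under coordinate reflections. In the $i$-th term, $Q_{ii}$ contributes zero because $\int(\beta^i)^2\circ d\beta^i=0$.

For the remaining entries, use the identity
$$\mathbb E\Big[\int f\,d\beta^i\int g\,d\beta^i\Big]=\mathbb E\Big[\int fg-\int f\int g\Big],$$
valid for $f,g$ independent of $\beta^i$. The covariance $k(s,s')=\min(s,s')-ss'$ satisfies
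$$\int k(s,s)\,ds=\tfrac16,\qquad\int k(s,s)^2\,ds=\tfrac1{30},\qquad\iint k^2=\tfrac1{90}.$$
So the coefficient of $Q_{11}$ is $\frac3{30}-\frac1{36}-\frac2{90}=\frac9{180}$. For $a\ne1,i$, the coefficient of $Q_{aa}$ is $\frac1{30}-\frac1{36}=\frac1{180}$. The limit equals
$$\frac1{360}\sum_{i\ge2}\big(8Q_{11}+\operatorname{tr}Q-Q_{ii}\big)=\frac{(8d-7)Q_{11}+(d-2)\operatorname{tr}Q}{360}.$$
This is the stated formula. ∎
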